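# Young measures up to the boundary: general PDE constraints and Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baía, Krömer and Kružík characterized generalized gradient Young measures on $C^1$ domains, describing boundary concentration by an infinite family of inequalities. We extend their theorem in two directions. On $C^1$ domains we treat every constant-rank operator with spanning wave cone, and the boundary condition becomes a single linear equation. On arbitrary Lipschitz domains we give a pointwise characterization for gradients, and for all such operators whose rank is constant over $\mathbb C$. An example on a cube shows that constant rank over $\mathbb R$ does not suffice for a pointwise characterization. We also answer their question on strong convergence of traces.

## 1. Introduction

### Setting

Let $N\ge2$, let $V,W$ be finite-dimensional real inner product spaces, and let $S$ be the unit sphere of $V$. Consider a nonzero operator of order $k\ge1$ from $V$ to $W$, its symbol and its wave cone:
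$$\mathcal A=\sum_{|\alpha|=k}A_\alpha\partial^\alpha,\qquad \mathcal A(\xi)=\sum_{|\alpha|=k}A_\alpha\xi^\alpha,\qquad \Lambda=\bigcup_{\xi\in\mathbb R^N\setminus\{0\}}\ker\mathcal A(\xi).$$
Throughout we assume

**(H)** the rank of $\mathcal A(\xi)$ is constant on $\mathbb R^N\setminus\{0\}$, and $\Lambda$ spans $V$.

We write **(H$_{\mathbb C}$)** if, in addition, the rank is constant on $\mathbb C^N\setminus\{0\}$. This covers the curl, the divergence (also on symmetric matrices), the exterior derivative on forms of degree $1,\dots,N-1$, and the Saint-Venant operator, which annihilates symmetric gradients.

Let $\Omega\subset\mathbb R^N$ be bounded and open with $|\partial\Omega|=0$. Let $\mathbf E$ be the space of integrands
$$f(x,z)=(1+|z|)\,g\big(x,z/(1+|z|)\big),\qquad g\in C(\overline\Omega\times\{|z|\le1\}),$$
and put $f^\infty(x,z)=|z|g(x,z/|z|)$.

A *Young measure* $\boldsymbol\nu=(\nu_x,\lambda,\nu_x^\infty)$ consists of a finite measure $\lambda\ge0$ on $\overline\Omega$ and measurable families of probability measures $\nu_x$ on $V$ and $\nu^\infty_x$ on $S$, with $\int_\Omega\langle\nu_x,|\cdot|\rangle\,dx<\infty$. A sequence $v_j\in L^1(\Omega;V)$ *generates* $\boldsymbol\nu$ if, for all $f\in\mathbf E$,
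$$\int_\Omega f(x,v_j)\,dx\to\langle\!\langle\boldsymbol\nu,f\rangle\!\rangle:=\int_\Omega\langle\nu_x,f(x,\cdot)\rangle\,dx+\int_{\overline\Omega}\langle\nu_x^\infty,f^\infty(x,\cdot)\rangle\,d\lambda .$$
We write $\bar\mu=\int z\,d\mu(z)$ and $[\boldsymbol\nu]=\bar\nu_x\,dx+\bar\nu_x^\infty\lambda$.

We call $\boldsymbol\nu$ *$\mathcal A$-free* if it has a generating sequence with $\mathcal Av_j=0$ in $\Omega$. No boundary condition is imposed. Allowing the $v_j$ to be finite measures gives the same class, by the area-strict approximation theorem of [1]. A *gradient Young measure* is one generated by $\nabla u_j$ with $u_j$ bounded in $W^{1,1}(\Omega;\mathbb R^M)$.

### Previous results

The known interior conditions are the following.

**(I)** The measure $v:=[\boldsymbol\nu]|_\Omega$ satisfies $\mathcal Av=0$ in $\Omega$.

**(J)** For a.e. $x\in\Omega$ and all continuous $\mathcal A$-quasiconvex $q$ of linear growth,
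$$q(v^a(x))\le\langle\nu_x,q\rangle+\lambda^a(x)\langle\nu_x^\infty,q^\#\rangle .$$

Here $v^a,\lambda^a$ are Lebesgue densities and $q^\#(z)=\limsup_{t\to\infty}q(tz)/t$. The function $q$ is $\mathcal A$-quasiconvex if $q(z)\le\int_{(0,1)^N}q(z+w)$ for all $z$ and all smooth periodic $\mathcal A$-free $w$ of mean zero. For gradient Young measures, $\mathcal A=\operatorname{curl}$ and (I) is replaced by

**(I$_\nabla$)** $[\boldsymbol\nu]|_\Omega=Du$ for some $u\in BV(\Omega;\mathbb R^M)$.

*If $\lambda(\partial\Omega)=0$*, these conditions are necessary and sufficient. This is due to Kristensen–Rindler [12] and Kirchheim–Kristensen [9] for gradients, and to De Philippis–Rindler [5] for symmetric gradients. Under (H) it is due to Arroyo-Rabasa [1] and Kristensen–Raiţă [11]; see also [16]. The recent structure theorem of Gennaioli–Rindler [6] concerns concentrations whose weak* limit does not charge the boundary.

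To our knowledge, the only characterization at linear growth that allows $\lambda(\partial\Omega)>0$ is that of Baía–Krömer–Kružík [2]. It treats gradients on $C^1$ domains. It adds the condition that, for $\lambda$-a.e. $x\in\partial\Omega$, one has $\langle\nu_x^\infty,f^\infty\rangle\ge0$ for all $f$ in the class $\mathrm{QSLB}(x)$ of [3]. That class is itself defined by integral inequalities over all test maps. The problem for general operators is noted as unexplored in [1, §1.1]. Boundary effects for growth $p>1$ are studied in [10, 13].

### New results

Call $x\in\partial\Omega$ *flat*, with outer normal $n(x)$, if the following holds in orthonormal coordinates with $e_N=-n(x)$: for every $\varepsilon>0$, the set $\Omega$ agrees near $x$ with $\{y_N>h(y')\}$ for some $\varepsilon$-Lipschitz $h$. All boundary points of a $C^1$ domain are flat.

**Theorem A.** *Assume* (H) *and let $\Omega$ be of class $C^1$. A Young measure is $\mathcal A$-free if and only if it satisfies* (I), (J) *and*
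$$\mathcal A(n(x))\,\bar\nu_x^\infty=0\quad\text{for $\lambda$-a.e. }x\in\partial\Omega.\tag{L}$$
*The same holds for general $\Omega$ if $\lambda$-a.e. point of $\partial\Omega$ is flat.*

For gradients, (L) says only that $\bar\nu_x^\infty=a(x)\otimes n(x)$ for some vector $a(x)$. For divergence-free fields it says $\bar\nu^\infty_x\cdot n(x)=0$.

We identify functions on $S$ with their positively 1-homogeneous extensions. For open $U\subset\mathbb R^N$, let $\mathcal D(U)$ be the space of $\mathcal A$-free fields in $C_c^\infty(U;V)$. For $x\in\partial\Omega$, let $\mathcal Q_x$ be the set of $f\in C(S)$ such that for every $\varepsilon>0$ there is $\delta>0$ with
$$\int_\Omega f(w)\,dy\ge-\varepsilon\int_\Omega|w|\,dy\qquad\text{for all }w\in\mathcal D(B_\delta(x)).$$

**Theorem B.** *Assume* (H$_{\mathbb C}$) *and let $\Omega$ be any bounded Lipschitz domain. A Young measure is $\mathcal A$-free if and only if it satisfies* (I), (J) *and*
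$$\text{for $\lambda$-a.e. }x\in\partial\Omega:\qquad\langle\nu_x^\infty,f\rangle\ge0\quad\text{for all }f\in\mathcal Q_x .\tag{Q}$$
*On Lipschitz domains, Theorems A and B also characterize gradient Young measures, with* (I$_\nabla$) *in place of* (I).

For the curl, and $U$ a ball, a cube or $\mathbb R^N$, we have $\mathcal D(U)=\{\nabla\varphi:\varphi\in C_c^\infty(U;\mathbb R^M)\}$. Hence $\mathcal Q_x$ consists of the 1-homogeneous members of $\mathrm{QSLB}(x)$: the additive constant in the definition in [2] scales away, and smooth maps are dense. So Theorem B contains the main theorem of [2] and removes its $C^1$ hypothesis. The measure $\lambda$ may charge corners, or any other set where no normal exists.

**Corollary C.** *Assume* (H).

(a) *At a flat point, $f\in\mathcal Q_x$ if and only if there is $e\in W$ with $f(z)\ge e\cdot\mathcal A(n(x))z$ for all $z$.*

(b) *Let $\Omega$ be $C^1$ and let $f\in\mathbf E$, with no sign condition. The functional*
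$$\mathcal F(v)=\int_\Omega f(x,v^a)\,dx+\int_\Omega f^\infty\Big(x,\frac{dv^s}{d|v^s|}\Big)d|v^s|$$
*is sequentially weak\* lower semicontinuous on finite $\mathcal A$-free measures on $\Omega$ if and only if every $f(x,\cdot)$ is $\mathcal A$-quasiconvex and $f^\infty(x,\cdot)\ge0$ on $\ker\mathcal A(n(x))$ for all $x\in\partial\Omega$.*

In [2, §9] it is asked when a gradient Young measure can be generated with traces converging strongly to its outer trace $\beta$. The question is left open there even for $\beta\in L^1$. Let $T$ denote the trace operator.

**Theorem D.** *Let $\Omega$ be a bounded Lipschitz domain and $\boldsymbol\nu$ a gradient Young measure with $[\boldsymbol\nu]|_\Omega=Du$. For $\beta\in L^1(\partial\Omega;\mathbb R^M)$ the following are equivalent:*

1. *$\boldsymbol\nu$ is generated by $\nabla u_j$ with $u_j\in W^{1,1}$, $u_j\to u$ in $L^1(\Omega)$ and $Tu_j\to\beta$ in $L^1(\partial\Omega)$;*
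2. *the same holds with $Tu_j=\beta$ for all $j$;*
3. *$[\boldsymbol\nu]|_{\partial\Omega}=(\beta-Tu)\otimes n\,\mathcal H^{N-1}|_{\partial\Omega}$.*

*If $\Omega$ is $C^1$, there is always a unique measure $\beta$, the outer trace, with $[\boldsymbol\nu]|_{\partial\Omega}=(\beta-Tu\,\mathcal H^{N-1})\otimes n$. One can then choose $u_j\to u$, with $\nabla u_j$ generating $\boldsymbol\nu$, so that $Tu_j\to\beta$ area-strictly.*

Section 7 shows that $C^1$ cannot be weakened to Lipschitz in Theorem A, and that (H$_{\mathbb C}$) cannot be weakened to (H) in Theorem B. It also makes (Q) explicit for scalar gradients on convex domains. We do not compute $\mathcal Q_x$ at general nonsmooth points.

## 2. Two lemmas on generating sequences

Besides standard facts on measures and $BV$ (the theorems of Reshetnyak, Besicovitch and Gagliardo), we use the following results.

**(F1)** If $\lambda(\partial\Omega)=0$, then $\boldsymbol\nu$ is $\mathcal A$-free exactly when (I) and (J) hold [1]. On a Lipschitz domain, such a $\boldsymbol\nu$ is a gradient Young measure exactly when (I$_\nabla$) and (J) hold [9, 12]. One may then take $u_j\to u$ in $L^1$ and $Tu_j=Tu$ [12, Lemma 4].

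**(F2)** There is a homogeneous operator $\mathcal B$, of order $\ell\ge1$, with $\operatorname{im}\mathcal B(\xi)=\ker\mathcal A(\xi)$ for real $\xi\neq0$ [15]. If $\lambda(\partial\Omega)=0$ and (I), (J) hold, then $\boldsymbol\nu$ is generated by $\phi_j*v+\mathcal Bu_j$ for suitable mollifiers $\phi_j$ and $u_j\in C_c^\infty(\Omega)$ [11, Theorem 1.1].

**(F3)** An $\mathcal A$-quasiconvex $q$ of linear growth is Lipschitz and convex in the directions of $\Lambda$. For $z\in\Lambda$ we have $q(z)\le q(0)+q^\#(z)$, and some linear minorant of $q^\#$ agrees with $q^\#$ at $z$ [9, Theorem 1.1 and §2; 11]. Thus
$$q^\#(\bar\mu)\le\langle\mu,q^\#\rangle\qquad\text{if }\mu\in\mathcal M^+(S)\text{ and }\bar\mu\in\Lambda.\tag{1}$$

For a bounded open set $D$ and $c\in L^1(D;V)$, define $\gamma_c\in\mathcal M^+(\overline D\times S)$ by
$$\int F\,d\gamma_c=\int_DF(x,c(x))\,dx.$$
Let $\pi_c$ be its marginal on $S$. Unless stated otherwise, $D=\Omega$.

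The weak* topology on positive measures on a compact metric space is induced by the norm
$$\|\gamma\|_*=\sup\Big\{\int F\,d\gamma:\ |F|\le1,\ \operatorname{Lip}F\le1\Big\}.$$
This justifies the diagonal arguments below, also for Young measures. We have $\|\gamma_c-\gamma_{c'}\|_*\le3\|c-c'\|_{L^1}$, and likewise for $\pi_c$.

For $\gamma\in\mathcal M^+(\partial\Omega\times S)$, let $\boldsymbol\nu+\gamma$ be the Young measure $f\mapsto\langle\!\langle\boldsymbol\nu,f\rangle\!\rangle+\int f^\infty d\gamma$. The first lemma is a familiar separation of scales; compare [6, §2].

**Lemma 1.** *Let $a_j$ generate $\boldsymbol\nu$, and let $\gamma_{c_i}\to\gamma$ with $\gamma$ carried by $\partial\Omega\times S$. Then $a_j+c_{i(j)}$ generates $\boldsymbol\nu+\gamma$ for some $i(j)\uparrow\infty$.*

*Proof.* The $c_i$ are bounded in $L^1$ and tend to zero in $L^1_{\rm loc}(\Omega)$, hence in measure. By density it suffices to test with $f\in\mathbf E$ for which $g$ is Lipschitz. Such an $f$ is Lipschitz in $z$, and $f-f^\infty$ is bounded. Therefore
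$$|f(x,a_j+c_i)-f(x,a_j)-f^\infty(x,c_i)|\le C\min\{1+|a_j|,|c_i|\}.$$
For fixed $j$, dominated convergence gives $\int f(x,a_j+c_i)\to\int f(x,a_j)+\int f^\infty d\gamma$. Now diagonalize. ∎

The second lemma lets us replace a concentration in wave-cone directions by any other with the same barycentre, through a perturbation with compact support.

**Lemma 2.** *Let $D$ be bounded and open. Suppose $c_j\,dx\to p\sigma$ strictly in $\mathcal M(\overline D;V)$, where $\sigma\ge0$ and $p(x)\in\Lambda\cap S$ for $\sigma$-a.e. $x$. Let $\gamma\in\mathcal M^+(\overline D\times S)$ satisfy*
$$\int\psi(x)z\,d\gamma=\int\psi p\,d\sigma\qquad\text{for all }\psi\in C(\overline D).$$
*Let $Z$ be the linear span of the spaces $\mathcal D(Q)$ over open cubes $Q\subset D$. Then there are $w_j\in Z$ with $\gamma_{c_j+w_j}\to\gamma$.*

*Proof.* Put $\Delta(c,\gamma)=\inf_{w\in Z}\|\gamma_{c+w}-\gamma\|_*$. We must show $\Delta(c_j,\gamma)\to0$.

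*Step 1.* Let $Q$ be a cube and let $\mu\in\mathcal M^+(S)$ have $z:=\bar\mu\in\Lambda$. The Young measure on $Q$ with $\nu_x=\delta_0$ and concentration part $dx\otimes\mu$ satisfies (I). It satisfies (J) by (F3). By (F2) there are $w_i\in\mathcal D(Q)$ with $\gamma_{(z+w_i)1_Q}\to1_Q\,dx\otimes\mu$.

*Step 2.* For $c\in L^1(D;V)$ and finitely many $0\le\theta_i\in L^1(D)$ and $\mu_i\in\mathcal M^+(S)$, we claim
$$\Delta\Big(c,\sum_i\theta_i\,dx\otimes\mu_i\Big)\le4\int_D\operatorname{dist}(c,\Lambda)\,dx+\int_D\Big|c-\sum_i\theta_i\bar\mu_i\Big|\,dx.\tag{2}$$
Both sides are $L^1$-continuous in $c$ and the $\theta_i$. So we may assume that these functions are constant on each of finitely many disjoint cubes and vanish elsewhere.

On one such cube, let $z\in\Lambda$ be nearest to $c$ and put $r=z-\sum\theta_i\bar\mu_i$. The measure $\mu=\sum\theta_i\mu_i+|r|\delta_{r/|r|}$ has barycentre $z$; the last term is omitted if $r=0$. Apply Step 1 to $\mu$. The limiting error on this cube is at most $(3|z-c|+|r|)|Q|$. Summing over the cubes gives (2).

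*Step 3.* Take a finite continuous partition of unity $(\psi_i)$ on $\overline D$, with $0\le\psi_i\not\equiv0$ and supports of diameter at most $t$. Let $\mu_i$ be the marginal of $\psi_i\gamma$ on $S$, so that $\bar\mu_i=\int\psi_ip\,d\sigma$. Put $m_i=\int\psi_i\,d\sigma$.

- If $m_i>0$, set $p_i=\bar\mu_i/m_i$ and $\theta_i^j=\psi_i|c_j|/m_i$.
- If $m_i=0$, set $p_i=0$ and $\theta_i^j=\psi_i/\int_D\psi_i\,dx$.

In both cases $\int_D\theta_i^j\,dx\to1$ and $\theta_i^j\bar\mu_i=\psi_i|c_j|p_i$. The first property gives
$$\limsup_j\Big\|\sum_i\theta_i^j\,dx\otimes\mu_i-\gamma\Big\|_*\le t\,\gamma(\overline D\times S).$$
By Reshetnyak's theorem, $\gamma_{c_j}\to\sigma\otimes\delta_{p(x)}$. In particular $\int\operatorname{dist}(c_j,\Lambda)\to0$, and (2) yields
$$\limsup_j\Delta(c_j,\gamma)\le t\,\gamma(\overline D\times S)+\int\Big|p-\sum_i\psi_ip_i\Big|\,d\sigma.$$
The averaging maps $p\mapsto\sum\psi_ip_i$ are contractions of $L^1(\sigma)$, and they tend to the identity on continuous functions as $t\to0$. Hence the right-hand side tends to zero with $t$. ∎

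## 3. Local cones and sufficiency

Let $\mathcal C(U)$ be the closure of $\{\pi_w:w\in\mathcal D(U)\}$ in $\mathcal M^+(S)$, where $w$ is restricted to $\Omega$. For $x\in\partial\Omega$ put
$$\mathcal C_x=\bigcap_{\delta>0}\mathcal C(B_\delta(x)).$$
Thus $\mu\in\mathcal C_x$ exactly when $\pi_{w_j}\to\mu$ for some $w_j\in\mathcal D(B_{1/j}(x))$. In that case $\gamma_{w_j}\to\delta_x\otimes\mu$.

**Lemma 3.** (a) *$\mathcal C_x$ is a closed convex cone, and*
$$\mathcal Q_x=\{f:\langle\mu,f\rangle\ge0\ \ \forall\mu\in\mathcal C_x\},\qquad\mathcal C_x=\{\mu:\langle\mu,f\rangle\ge0\ \ \forall f\in\mathcal Q_x\}.$$

(b) *Let $p\in\Lambda$. Suppose some $c_j\in\mathcal D(B_{1/j}(x))$ satisfy $\int_\Omega c_j\to p$ and $\int_\Omega|c_j|\to|p|$. Then $\mathcal C_x$ contains every $\mu\in\mathcal M^+(S)$ with $\bar\mu=p$.*

*Proof.* (a) The set is a closed cone, and it is closed under sums by Lemma 1. If $f\in\mathcal Q_x$ and $\mu\in\mathcal C_x$, then $\langle\mu,f\rangle\ge-\varepsilon\mu(S)$ for all $\varepsilon>0$.

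If $f\notin\mathcal Q_x$, there are $\varepsilon>0$ and $w_j\in\mathcal D(B_{1/j}(x))$ with $\int_\Omega|w_j|=1$ and $\int_\Omega f(w_j)<-\varepsilon$. A limit point $\mu$ of $(\pi_{w_j})$ lies in $\mathcal C_x$ and has $\langle\mu,f\rangle<0$. This proves the first identity. The second follows by Hahn–Banach.

(b) For each $\delta>0$, apply Lemma 2 with $D=\Omega\cap B_\delta(x)$ and $\gamma=\delta_x\otimes\mu$. ∎

So (Q) says precisely that $\nu_x^\infty\in\mathcal C_x$ for $\lambda$-a.e. $x\in\partial\Omega$.

**Proposition 4.** *Every $\mathcal A$-free Young measure satisfies* (I) *and* (J). *Every Young measure satisfying* (I), (J) *and* (Q) *is $\mathcal A$-free. On Lipschitz domains the same holds for gradient Young measures, with* (I$_\nabla$).

*Proof.* Conditions (I) and (I$_\nabla$) follow by passing to the limit. For (J), apply (F1) on balls $B\Subset\Omega$ with $\lambda(\partial B)=0$.

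For the converse, let $\mathcal K$ be the set of $\gamma\in\mathcal M^+(\partial\Omega\times S)$ that are limits of $\gamma_{w_j}$ with $w_j\in\mathcal D(\mathbb R^N)$. It is a closed cone, and it is convex by Lemma 1. Put $\gamma^\partial=\lambda|_{\partial\Omega}\otimes\nu_x^\infty$.

Suppose $F\in C(\partial\Omega\times S)$ has nonnegative integral against every element of $\mathcal K$. By (Q), $\delta_x\otimes\nu_x^\infty\in\mathcal K$ for $\lambda$-a.e. $x\in\partial\Omega$. Hence $\langle\nu^\infty_x,F(x,\cdot)\rangle\ge0$ for these $x$, and $\int F\,d\gamma^\partial\ge0$. By Hahn–Banach, $\gamma^\partial\in\mathcal K$.

By (F1), the Young measure $\boldsymbol\nu^{\rm int}=(\nu_x,\lambda|_\Omega,\nu_x^\infty)$ is $\mathcal A$-free. By Lemma 1, so is $\boldsymbol\nu=\boldsymbol\nu^{\rm int}+\gamma^\partial$. In the gradient case all fields used are gradients, and their potentials are bounded in $W^{1,1}$ after subtracting means. ∎

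## 4. Proof of Theorem A

Sufficiency follows from Proposition 4 and the next lemma, which applies at every flat point.

**Lemma 5.** *Suppose $(\Omega-x)/r\to\Pi=\{y\cdot n<0\}$ locally in measure as $r\to0$, where $|n|=1$. Then $\mathcal C_x$ contains every $\mu\in\mathcal M^+(S)$ with $\mathcal A(n)\bar\mu=0$.*

*Proof.* Write $p=\bar\mu=\mathcal B(n)e$, using (F2). Choose $0\le\eta\in C_c^\infty(\mathbb R^N)$ with $\int_{n^\perp}\eta\,d\mathcal H^{N-1}=1$. Choose $a\in C^\infty(\mathbb R)$ vanishing on $(-\infty,-1]$, with $a^{(\ell)}\ge0$ and $\int_{-1}^0a^{(\ell)}=1$. Set
$$w_s=\mathcal B\big[s^{\ell-1}a(y\cdot n/s)\,\eta(y)\,e\big]\in\mathcal D(\mathbb R^N).$$
By the Leibniz rule, $w_s=s^{-1}a^{(\ell)}(y\cdot n/s)\,\eta(y)\,p+O(s)$ in $L^1(\Pi)$. Hence $\int_\Pi w_s\to p$ and $\int_\Pi|w_s|\to|p|$ as $s\to0$.

For fixed $s$, put $w_{s,r}(y)=r^{-N}w_s((y-x)/r)$. As $r\to0$, the supports shrink to $x$, while $\int_\Omega w_{s,r}\to\int_\Pi w_s$ and $\int_\Omega|w_{s,r}|\to\int_\Pi|w_s|$. A diagonal sequence satisfies the hypothesis of Lemma 3(b). ∎

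For necessity we cannot use traces, because $\mathcal A$-free $L^1$ fields need not have integrable ones. Instead we test the equation with the $k$-th power of a regularized distance, constructed as in Lieberman [14].

**Lemma 6.** *Let $U$ be open and $\Omega\cap U=G\cap U$, where $G=\{x_N>h(x')\}$ in some orthonormal coordinates and $\operatorname{Lip}h\le\varepsilon\le\frac12$. If $\boldsymbol\nu$ is $\mathcal A$-free, then*
$$|\mathcal A(e_N)\bar\nu_x^\infty|\le C\varepsilon\qquad\text{for $\lambda$-a.e. }x\in U\cap\partial\Omega,$$
*with $C$ depending only on $\mathcal A$.*

*Proof.* *Step 1: the regularized distance.* Let $\theta$ be a standard mollifier on $\mathbb R^{N-1}$, and put $H(x',s)=\int h(x'-sy)\theta(y)\,dy$ for $s>0$. Each first derivative of $H$ is a sum of convolutions of the $\partial_ih$ with $L^1$-dilates of fixed test functions. Hence
$$|\partial_sH|\le\varepsilon,\qquad|D^jH|\le C_j\varepsilon s^{1-j}\quad(j\ge1).$$
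The equation $d=x_N-H(x',d)$ therefore defines a smooth function $d>0$ on $G$, comparable to $\operatorname{dist}(\cdot,\partial G)$. We claim
$$|\nabla d-e_N|\le C\varepsilon,\qquad|D^jd|\le C_j\varepsilon d^{1-j}\quad(j\ge2).\tag{3}$$
The first bound follows from $(1+\partial_sH)\nabla d=e_N-(\nabla'H,0)$. For $j\ge2$, the chain rule expresses $(1+\partial_sH)D^jd$ as a sum of products. Each consists of $D^iH$, with $i\ge2$, and $i$ derivatives of the map $x\mapsto(x',d)$, of orders less than $j$ and total order $j$. By induction each product is $O(\varepsilon d^{1-i}d^{i-j})$. This proves (3).

*Step 2: the test function.* Fix $\psi\in C_c^\infty(U)$ and a unit vector $e\in W$. Put $\Phi=\psi\,d^ke/k!$ on $\Omega$, and write $\mathcal A^T=\sum A_\alpha^T\partial^\alpha$. By (3), $|D^j(d^k)|\le Cd^{k-j}$ for $j\le k$, and $|\partial^\alpha(d^k/k!)-e_N^\alpha|\le C\varepsilon$ for $|\alpha|=k$. Thus
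$$\mathcal A^T\Phi=\psi\,\mathcal A(e_N)^Te+R,\qquad|R|\le\rho:=C\varepsilon|\psi|+C_\psi\operatorname{dist}(\cdot,\partial\Omega).\tag{4}$$

Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. Then $\chi(d/s)\Phi\in C_c^\infty(\Omega)$. Since $|D^j(\chi(d/s))|\le Cd^{-j}$, the fields $\mathcal A^T(\chi(d/s)\Phi)$ are bounded uniformly in $s$. They converge to $\mathcal A^T\Phi$ at every point of $\Omega$ as $s\to0$. Consequently
$$\int_\Omega\mathcal A^T\Phi\cdot dw=0\qquad\text{for every finite $\mathcal A$-free measure $w$ on }\Omega.\tag{5}$$

*Step 3: the limit.* Let $v_j$ be an $\mathcal A$-free generating sequence and $v=[\boldsymbol\nu]|_\Omega$. The measures $w_j=v_j\,dx-v$ are $\mathcal A$-free in $\Omega$, and they converge weak* on $\overline\Omega$ to $\bar\nu_x^\infty\lambda|_{\partial\Omega}$.

For $\eta\in C_c(\Omega;[0,1])$ we have $\int\eta R\cdot dw_j\to0$. So (4) and (5) give
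$$\Big|\int_{\partial\Omega}\psi\;e\cdot\mathcal A(e_N)\bar\nu_x^\infty\,d\lambda\Big|\le\int_{\overline\Omega}(1-\eta)\rho\;\big(\langle\nu_x,|\cdot|\rangle\,dx+d\lambda+d|v|\big).$$
As $\eta\uparrow1_\Omega$, the right-hand side tends to $C\varepsilon\int_{\partial\Omega}|\psi|\,d\lambda$. Since $\psi$ and $e$ are arbitrary, the lemma follows. ∎

Fix $\varepsilon\le\frac12$. The flat points are covered by countably many sets $U$ as in Lemma 6. At a flat point $x\in U$, the tangent half-space contains the cone $\{y_N>\varepsilon|y'|\}$, so $|n(x)+e_N|\le\varepsilon$. Hence $|\mathcal A(n(x))\bar\nu_x^\infty|\le C\varepsilon$ at $\lambda$-a.e. flat point. Letting $\varepsilon\to0$ along a sequence gives (L). With Proposition 4, this proves Theorem A and its version for gradients. ∎

## 5. Proof of Theorem B

By Proposition 4, only the necessity of (Q) remains. The task is to cut off an $\mathcal A$-free sequence near the boundary with a small $L^1$ error.

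The idea of combining the Nullstellensatz with kernels supported in cones goes back to Smith [17], for operators with injective complex symbol. See [7] for constant complex rank and [8] for related integral formulas.

**Lemma 7.** *Under* (H$_{\mathbb C}$) *there are $m\ge k$ and homogeneous operators $B_\alpha$ and $P_\alpha$, for $|\alpha|=m$, of orders $m$ and $m-k$ respectively, such that*
$$\partial^\alpha\,\mathrm{Id}_V=B_\alpha+P_\alpha\mathcal A,\qquad\mathcal AB_\alpha=0.$$

*Proof.* Write $A=\mathcal A(\xi)$ as a matrix, and let $r$ be its rank for $\xi\ne0$. Consider an $r\times r$ submatrix $A_{IJ}$ whose determinant $\Delta_{IJ}$ is not identically zero. Where $\Delta_{IJ}\neq0$, the rank condition gives $A=A_{\bullet J}A_{IJ}^{-1}A_{I\bullet}$.

Let $P_{IJ}$ be the $\dim V\times\dim W$ matrix with $\operatorname{adj}A_{IJ}$ in rows $J$ and columns $I$, and zeros elsewhere. Then $AP_{IJ}A=\Delta_{IJ}A$ as a polynomial identity.

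The $\Delta_{IJ}$ have no common zero in $\mathbb C^N\setminus\{0\}$. By the Nullstellensatz there is $m\ge rk$ such that $\xi^\alpha=\sum p_{\alpha,IJ}\Delta_{IJ}$ for all $|\alpha|=m$. Taking real and homogeneous parts, we may assume that the $p_{\alpha,IJ}$ are real and homogeneous of degree $m-rk$.

Put $P_\alpha=\sum p_{\alpha,IJ}P_{IJ}$. It has degree $m-k$ and satisfies $AP_\alpha A=\xi^\alpha A$. Finally set $B_\alpha=\xi^\alpha\mathrm{Id}-P_\alpha A$. ∎

**Lemma 8.** *Assume* (H$_{\mathbb C}$) *and let $\Omega$ be Lipschitz. Let $v_j$ be an $\mathcal A$-free sequence generating $\boldsymbol\nu$, and let $v=[\boldsymbol\nu]|_\Omega$. Each boundary point has a neighbourhood $U_0$ such that, for all open $U\subset U_0$ and $\varphi\in C_c^\infty(U)$,*
$$\limsup_j\ \inf_{w\in\mathcal D(U)}\|\varphi v_j-w\|_{L^1(\Omega)}\le\int_\Omega|\varphi|\,d|v|.$$

*Proof.* Choose balls $U_0\Subset U_1$ around the point with $\Omega\cap U_1=G\cap U_1$, where $G=\{x_N>h(x')\}$ and $\operatorname{Lip}h\le L$. The cone $\Gamma=\{y_N\le-L|y'|\}$ satisfies $G^c+\Gamma\subset G^c$. Therefore:

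$(*)$ If a compactly supported distribution $\tau$ vanishes in $G$ and $\operatorname{supp}K\subset\Gamma$, then $K*\tau$ vanishes in $G$.

Take a smooth function $\omega$ on the unit sphere of $\mathbb R^N$, supported in $\Gamma$, with integral one. Define Sobolev's kernels
$$K_\alpha(y)=\frac m{\alpha!}\,\frac{y^\alpha}{|y|^N}\,\omega\Big(\frac y{|y|}\Big),\qquad|\alpha|=m.$$
Taylor's formula along rays gives $\sum_\alpha\partial^\alpha K_\alpha=\delta_0$. The kernels are homogeneous of degree $m-N$, so their distributional derivatives of order at most $m-1$ are locally integrable.

Extend $v_j$ and $v$ by zero. Fix $\zeta\in C_c^\infty(U_1)$ with $\zeta=1$ on $U_0$. For a tuple $u=(u_\alpha)$ write $\mathbf Bu=\sum B_\alpha u_\alpha$, so that $\mathcal A\mathbf B=0$. Put
$$u_j=\big(K_\alpha*(\zeta v_j)\big)_\alpha,\qquad r_j=\sum_\alpha P_\alpha\big(K_\alpha*[\mathcal A,\zeta]v_j\big).$$
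We have $\mathcal A(\zeta v_j)=[\mathcal A,\zeta]v_j+\zeta\mathcal Av_j$, and the last term vanishes in $G$. Lemma 7 and $(*)$ give
$$\zeta v_j=\mathbf Bu_j+r_j\qquad\text{in }G.\tag{6}$$

The commutator has the form $[\mathcal A,\zeta]v_j=\sum_{|\beta|\le k-1}\partial^\beta(b_\beta v_j)$, with matrix-valued $b_\beta\in C_c^\infty(U_1)$. Since $(m-k)+(k-1)=m-1$, both $r_j$ and the derivatives of $u_j$ of order at most $m-1$ are finite sums of terms $K*(bv_j)$. Here $K\in L^1_{\rm loc}$ and $b\in C_c^\infty(U_1)$ do not depend on $j$.

The measures $bv_j\,dx$ converge weak* on $\mathbb R^N$ and have a common compact support. Hence each $K*(bv_j)$ converges in $L^1_{\rm loc}$. This is clear for continuous $K$, and it follows in general by approximating $K$ in $L^1_{\rm loc}$. So
$$u_j\to u\ \text{ in }W^{m-1,1}_{\rm loc}(\mathbb R^N),\qquad r_j\to r\ \text{ in }L^1_{\rm loc}(\mathbb R^N),$$
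and (6) gives $\zeta v=\mathbf Bu+r$ in $G$.

The distribution $z_j=\mathbf B(\varphi(u_j-u))$ is $\mathcal A$-free on $\mathbb R^N$ and supported in $\operatorname{supp}\varphi$. In $G$ it equals $\varphi v_j-\varphi v+e_j$, where
$$e_j=[\mathbf B,\varphi](u_j-u)-\varphi(r_j-r)\to0\qquad\text{in }L^1(\mathbb R^N).$$

Let $\theta_s\ge0$ be mollifiers supported in $\Gamma\cap B_s(0)$. For small $s$ we have $\theta_s*z_j\in\mathcal D(U)$. By $(*)$, this field equals $\theta_s*(\varphi v_j-\varphi v+e_j)$ in $G$. Since $\Omega\cap U=G\cap U$,
$$\|\theta_s*z_j-\varphi v_j\|_{L^1(\Omega)}\le\|\theta_s*(\varphi v_j)-\varphi v_j\|_{L^1}+\int_\Omega|\varphi|\,d|v|+\|e_j\|_{L^1}.$$
Let $s\to0$ and then $j\to\infty$. ∎

*Necessity of* (Q). Let $U$ be as in Lemma 8 and let $0\le\varphi\in C_c^\infty(U)$. Choose smooth $\chi_i:\mathbb R^N\to[0,1]$ converging pointwise to $1_{\partial\Omega}$. As $j\to\infty$, the measures $\pi_{\varphi\chi_iv_j}$ converge to $\mu_i$, where $\langle\mu_i,f\rangle=\langle\!\langle\boldsymbol\nu,\varphi\chi_i\otimes f\rangle\!\rangle$. By Lemma 8,
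$$\operatorname{dist}(\mu_i,\mathcal C(U))\le3\int_\Omega\varphi\chi_i\,d|v|.$$
Letting $i\to\infty$ and using dominated convergence, we obtain
$$\int_{\partial\Omega}\varphi(y)\,\nu_y^\infty\,d\lambda(y)\in\mathcal C(U).$$

Now let $\varphi$ increase to the indicator of a ball $B_r(x)\subset U$, and divide by $\lambda(B_r(x)\cap\partial\Omega)$. The set $\mathcal C(U)$ is a closed cone. So Besicovitch differentiation, applied to a countable dense subset of $C(S)$, gives $\nu_x^\infty\in\mathcal C(U)$ for $\lambda$-a.e. $x\in U\cap\partial\Omega$.

Apply this to all rational balls $U$ contained in one of the sets $U_0$. They form a countable neighbourhood base at every boundary point. Hence $\nu_x^\infty\in\mathcal C_x$ for $\lambda$-a.e. $x\in\partial\Omega$, which is (Q). Gradients are curl-free, so the argument covers them too. This proves Theorem B. ∎

## 6. Proofs of Corollary C and Theorem D

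*Proof of Corollary C(a).* Every probability measure $\mu\in\mathcal C_x$ gives an $\mathcal A$-free Young measure $(\delta_0,\delta_x,\mu)$. So Theorem A and Lemma 5 show that, at a flat point,
$$\mathcal C_x=\{\mu\in\mathcal M^+(S):\mathcal A(n(x))\bar\mu=0\}.$$
By Lemma 3(a), every $f$ with a minorant of the stated form lies in $\mathcal Q_x$.

Conversely, let $f\in\mathcal Q_x$ and put $f^c(z)=\inf\{\langle\mu,f\rangle:\mu\in\mathcal M^+(S),\ \bar\mu=z\}$. Then $f^c\ge0$ on $\ker\mathcal A(n(x))$. In particular $f^c(0)=0$, which gives $-f(-z)\le f^c(z)\le f(z)$. So $f^c$ is finite and sublinear. By Hahn–Banach, it has a linear minorant vanishing on $\ker\mathcal A(n(x))$. Every such functional has the form $z\mapsto e\cdot\mathcal A(n(x))z$. ∎

*Proof of Corollary C(b).* Suppose $f$ has the two properties and $v_j\rightharpoonup^* v$. Pass to a subsequence that realizes $\liminf\mathcal F(v_j)$ and generates some $\boldsymbol\nu$. Then $\mathcal F(v_j)\to\langle\!\langle\boldsymbol\nu,f\rangle\!\rangle$. We bound the three parts of this limit.

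- By (J), the absolutely continuous part is at least $\int_\Omega f(x,v^a)\,dx$.
- The polar of $v^s=\bar\nu_x^\infty\lambda^s|_\Omega$ lies in $\Lambda$, by the theorem of De Philippis–Rindler [4]. By (1), the interior singular part is at least the second term of $\mathcal F(v)$.
- By (L) and (1), $\langle\nu_x^\infty,f^\infty(x,\cdot)\rangle\ge f^\infty(x,\bar\nu_x^\infty)\ge0$ for $\lambda$-a.e. $x\in\partial\Omega$.

Hence $\liminf\mathcal F(v_j)\ge\mathcal F(v)$.

Conversely, suppose $\mathcal F$ is lower semicontinuous. Let $w$ be smooth, periodic and $\mathcal A$-free with mean zero. Take $\lambda=0$, let $\nu_x$ be the distribution of $z+w$ for $x$ in a ball $B\Subset\Omega$, and let $\nu_x=\delta_z$ elsewhere. This Young measure is $\mathcal A$-free by (F1). Applying semicontinuity and shrinking $B$ shows that $f(x,\cdot)$ is $\mathcal A$-quasiconvex.

Finally, for $x\in\partial\Omega$ and $p\in S\cap\ker\mathcal A(n(x))$, the Young measure $(\delta_0,\delta_x,\delta_p)$ is $\mathcal A$-free by Theorem A. Hence $\mathcal F(0)\le\mathcal F(0)+f^\infty(x,p)$. ∎

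*Proof of Theorem D.* Clearly 2 implies 1. Passing to the limit in the Gauss–Green formula shows that 1 implies 3. On a $C^1$ domain, the outer trace exists by (L) and is evidently unique.

For the remaining claims we use a classical lifting. For $g\in L^1(\partial\Omega;\mathbb R^M)$ and $\varepsilon>0$ there is $y\in W^{1,1}(\Omega;\mathbb R^M)$ with
$$Ty=g,\qquad\|y\|_{L^1}\le\varepsilon,\qquad\|\nabla y\|_{L^1}\le\|g\|_{L^1(\partial\Omega)}+\varepsilon.\tag{7}$$
Indeed, by density and Gagliardo's extension theorem we may assume that $g$ is Lipschitz. By a nonnegative partition of unity we may assume that it is supported in one chart $\{x_N>h(x')\}$. Then $y=g(x',h(x'))\big(1-(x_N-h(x'))/s\big)_+$ works for small $s$.

Write $b=[\boldsymbol\nu]|_{\partial\Omega}=g\otimes n$, where $g=\beta-Tu$ is regarded as a measure. We choose $g_j\in L^1(\partial\Omega)$ as follows.

- Under condition 3, take $g_j=g$.
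- In the $C^1$ case, decompose $g=g^a\mathcal H^{N-1}+g^s$. Choose $s_j\in L^1(\partial\Omega)$ converging strictly to $g^s$, for instance by averaging with fine partitions of unity. Take $g_j=g^a+s_j$.

In both cases $g_j\otimes n\,\mathcal H^{N-1}\rightharpoonup^* b$ and $\limsup\|g_j\|_{L^1}\le|b|(\partial\Omega)$.

Let $y_j$ be given by (7) for $g_j$ and $\varepsilon=1/j$. By Gauss–Green, $\nabla y_j\,dx\to b$ strictly on $\overline\Omega$. The polar of $b$ has rank one. So Lemma 2 gives $\varphi_j\in C_c^\infty(\Omega;\mathbb R^M)$ with
$$\gamma_{\nabla(y_j+\varphi_j)}\to\lambda|_{\partial\Omega}\otimes\nu_x^\infty.$$
The zero extensions of the $\varphi_j$ are bounded in $BV(\mathbb R^N)$, and $\nabla\varphi_j\rightharpoonup^* b-b=0$ on $\mathbb R^N$. By compactness, $\varphi_j\to0$ in $L^1$.

By (F1), $\boldsymbol\nu^{\rm int}$ is generated by $\nabla a_j$ with $a_j\to u$ in $L^1$ and $Ta_j=Tu$. By Lemma 1, the gradients of
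$$u_j=a_j+y_{i(j)}+\varphi_{i(j)}$$
generate $\boldsymbol\nu$. Moreover $u_j\to u$ in $L^1$ and $Tu_j=Tu+g_{i(j)}$.

Under condition 3 this trace equals $\beta$, which proves 2. In the $C^1$ case, $Tu_j=\beta^a+s_{i(j)}\rightharpoonup^*\beta$, and
$$\limsup_j\int_{\partial\Omega}\sqrt{1+|Tu_j|^2}\,d\mathcal H^{N-1}\le\int_{\partial\Omega}\sqrt{1+|\beta^a|^2}\,d\mathcal H^{N-1}+|\beta^s|(\partial\Omega).$$
The opposite inequality for the lower limit holds by lower semicontinuity. So the convergence is area-strict. ∎

## 7. Sharpness and examples

### 7.1. For gradients, (L) fails on every Lipschitz domain that is not $C^1$

By definition, the map $x\mapsto\mathcal C_x$ has closed graph. Lemma 5 applies wherever the boundary is differentiable.

If the boundary is not $C^1$, then at some point $x$ the normals at nearby differentiability points have two non-parallel limits $n'$ and $n''$. For a unit vector $a$, both $\delta_{a\otimes n'}$ and $\delta_{a\otimes n''}$ then belong to $\mathcal C_x$. By Proposition 4, no choice of a unit vector $n(x)$ makes (L) necessary.

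### 7.2. Scalar gradients on convex domains

**Proposition 9.** *Let $\mathcal A=\operatorname{curl}$ and $M=1$, and let $\Omega$ be convex. Put $\operatorname{Nor}(x)=\{p:p\cdot(y-x)\le0\ \text{for all }y\in\Omega\}$. Then, for every $x\in\partial\Omega$,*
$$\mathcal C_x=\{\mu_++\mu_-:\ \mu_\pm\in\mathcal M^+(S),\ \pm\bar\mu_\pm\in\operatorname{Nor}(x)\}.$$

*Proof.* For $u\in C_c^\infty(B_\delta(x))$ we have $\pi_{\nabla u}=\pi_{\nabla u^+}+\pi_{-\nabla u^-}$. For $y\in\Omega$ and small $\delta$, convexity and the trace inequality give
$$(y-x)\cdot\int_\Omega\nabla u^\pm=\int_{\partial\Omega}u^\pm\,n\cdot(y-x)\,d\mathcal H^{N-1}\le\delta\int_{\partial\Omega}|u|\,d\mathcal H^{N-1}\le C\delta\int_\Omega|\nabla u|.$$
Taking subsequential limits of both summands as $\delta\to0$ proves "$\subset$".

Conversely, let $p\in\operatorname{Nor}(x)$ be a unit vector. Put $t(y)=(x-y)\cdot p$ and $\Omega_s=\Omega\cap\{t<s\}$. Take a smooth nonincreasing $a$ with $a'=-1$ on $[0,\frac12]$ and $a=0$ on $[1,\infty)$. Take $0\le\eta\in C_c^\infty(B_\delta(x))$ equal to $1$ on $B_{\delta/2}(x)$. Then
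$$\nabla\big(\eta\,a(t/s)\big)=s^{-1}\eta\,|a'(t/s)|\,p+a(t/s)\nabla\eta.$$
The second term has $L^1(\Omega)$ norm at most $C_\delta|\Omega_s|$. A homothety with centre $x$ and small ratio $\kappa=\kappa(\delta)$ maps $\Omega_s$ into $\Omega_{s/2}\cap B_{\delta/2}(x)$. So the first term has norm at least $\kappa^N|\Omega_s|/s$.

After normalizing, and letting $s\to0$ and then $\delta\to0$, Lemma 3(b) applies to every real multiple of $p$. Since $\mathcal C_x$ is a convex cone, "$\supset$" follows. ∎

At the corner $0$ of $(0,1)^2$, the measure $\frac12(\delta_{e_1}+\delta_{-e_2})$ therefore lies in $\mathcal C_0$. The probability measure on $\{\pm(e_1-e_2)/\sqrt2\}$ with the same barycentre does not. So at corners no condition on $\bar\nu_x^\infty$ alone can replace (Q).

### 7.3. Under (H) alone, there is no pointwise criterion on a cube

Let $\Omega=(0,1)^4$ and $V=\mathbb C^3\cong\mathbb R^6$. Put
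$$D_0=\partial_1+i\partial_2,\qquad D_1=\partial_3,\qquad D_2=\partial_4,\qquad\mathcal Av=(D_av_b-D_bv_a)_{0\le a<b\le2}.$$
For real $\xi\ne0$ we have $\ker\mathcal A(\xi)=\mathbb C\,(\xi_1+i\xi_2,\xi_3,\xi_4)$. Hence (H) holds.

Let $z=x_1+ix_2$ and $g(z)=(z+1)^{-3}$. This function is holomorphic and integrable on the first quadrant, with
$$\int_0^\infty\!\!\int_0^\infty g\,dx_1dx_2=\frac12\int_0^\infty(1+ix_2)^{-2}dx_2=\frac1{2i}.$$
The fields $(0,s^{-2}g(z/s),0)$ are $\mathcal A$-free in $\Omega$. As $s\to0$ they generate $\boldsymbol\nu=(\delta_0,\lambda,\nu^\infty)$. Here $\nu^\infty$ is independent of $x$, and $\lambda$ is a positive multiple of $\mathcal H^2|_\Sigma$, where $\Sigma=\{(0,0)\}\times[0,1]^2$. Also
$$[\boldsymbol\nu]=\big(0,\tfrac1{2i},0\big)\,\mathcal H^2|_\Sigma.$$

Every $\mathcal A$-free $w\in L^1(\Omega;V)$ satisfies
$$\int_\Omega(w_1\,\partial_4\varphi-w_2\,\partial_3\varphi)\,dx=0\qquad\text{for all }\varphi=\varphi(x_3,x_4)\in C_c^\infty((0,1)^2).$$
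To see this, test $\partial_4w_1=\partial_3w_2$ with $\eta(x_1,x_2)\varphi$ and let $\eta\uparrow1$. The identity passes to the barycentre of every $\mathcal A$-free Young measure.

It fails for $\boldsymbol\nu'=(\delta_0,(1+x_4)\lambda,\nu^\infty)$, because $\int(1+x_4)\partial_4\varphi=-\int\varphi$. So $\boldsymbol\nu$ is $\mathcal A$-free and $\boldsymbol\nu'$ is not.

The two Young measures have the same interior part, the same $\nu^\infty$, and concentration measures with the same null sets. No condition of the form "$\nu_x^\infty$ belongs to a set depending on $x$, for $\lambda$-a.e. $x\in\partial\Omega$" can distinguish them.

## References

1. A. Arroyo-Rabasa, *Characterization of generalized Young measures generated by $\mathcal A$-free measures*, Arch. Ration. Mech. Anal. 242 (2021); arXiv:1908.03186.
2. M. Baía, S. Krömer, M. Kružík, *Generalized $W^{1,1}$-Young measures and relaxation of problems with linear growth*, SIAM J. Math. Anal. 50 (2018); arXiv:1611.04160.
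3. B. Benešová, S. Krömer, M. Kružík, *Boundary effects and weak\* lower semicontinuity for signed integral functionals on BV*, ESAIM Control Optim. Calc. Var. 21 (2015).
4. G. De Philippis, F. Rindler, *On the structure of $\mathcal A$-free measures and applications*, Ann. of Math. 184 (2016).
5. G. De Philippis, F. Rindler, *Characterization of generalized Young measures generated by symmetric gradients*, Arch. Ration. Mech. Anal. 224 (2017).
6. L. Gennaioli, F. Rindler, *Concentration phenomena and the Vanishing Mass Conjecture*, arXiv:2608.20899.
7. F. Gmeineder, S. Schiffer, *Natural annihilators and operators of constant rank over $\mathbb C$*, arXiv:2203.10355.
8. P. Isett, Y. Mao, S.-J. Oh, Z. Tao, *Integral formulas for under/overdetermined differential operators via recovery on curves and the finite-dimensional cokernel condition I: General theory*, arXiv:2509.04617.
9. B. Kirchheim, J. Kristensen, *On rank one convex functions that are homogeneous of degree one*, Arch. Ration. Mech. Anal. 221 (2016); arXiv:1505.04654.
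10. J. Krämer, S. Krömer, M. Kružík, G. Pathó, *$\mathcal A$-quasiconvexity and weak lower semicontinuity of integral functionals*, arXiv:1401.6358.
11. J. Kristensen, B. Raiţă, *Oscillation and concentration in sequences of PDE constrained measures*, Arch. Ration. Mech. Anal. 246 (2022); arXiv:1912.09190.
12. J. Kristensen, F. Rindler, *Characterization of generalized gradient Young measures generated by sequences in $W^{1,1}$ and BV*, Arch. Ration. Mech. Anal. 197 (2010); erratum, 203 (2012).
13. S. Krömer, M. Kružík, *Oscillations and concentrations up to the boundary*, arXiv:1109.3020.
14. G. M. Lieberman, *Regularized distance and its applications*, Pacific J. Math. 117 (1985).
15. B. Raiţă, *Potentials for $\mathcal A$-quasiconvexity*, Calc. Var. Partial Differential Equations 58 (2019).
16. S. Scalabrino, *Geometric rigidity principles for $\mathcal A$-free Young measures*, arXiv:2610.22560.
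17. K. T. Smith, *Formulas to represent functions by their derivatives*, Math. Ann. 188 (1970).

Section and theorem numbers in [1, 2, 9, 11] refer to the arXiv versions.
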